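# Optimal stability for a multi-frequency inverse random source problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the modulus of stability for recovering the micro-correlation strength of a microlocally isotropic Gaussian source in the Helmholtz equation. The upper and lower bounds agree for every bandwidth, noise level, order of the source and positive Sobolev index, in every dimension $d\ge2$, for both near-field and far-field correlations. The modulus is the sum of a Hölder term and a negative power of an effective bandwidth. The upper bounds combine the symmetry of the covariance, a trace estimate and polynomial extrapolation. The lower bounds come from a construction of Gaussian sources with nearly equal data. For nonzero orders, we also find the optimal bound for the strength of a single source.

**Key words.** increasing stability, optimality, inverse source problem, generalized Gaussian random function

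**AMS subject classifications.** 35R30, 35R60, 35J05

## 1. Introduction

An inverse source problem asks for the source of a wave field from measurements taken outside its support. At one frequency the answer is not unique, because some sources do not radiate [4]. A band of frequencies restores uniqueness, and the stability improves as the band widens [3, 5].

When the source is random, one measures correlations of the field and seeks statistics of the source [2, 7]. For white noise sources, whose covariance is a multiplication operator, stability holds even at a fixed frequency [15, 18, 21]. A wider model, introduced in [13], allows the covariance to be a pseudo-differential operator with principal symbol $h(x)|\xi|^{-m}$. High-frequency data determine the micro-correlation strength $h$ [14]. At finite frequencies, however, its contribution is mixed with that of the unknown lower-order terms.

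Wang, Xu and Zhao [23] proved increasing stability in this model. For $d=2,3$, $m>d-1$ and a single source with $h$ bounded in $H^s$, their main theorem gives
$$
\|h\|_{L^2}^2\lesssim K^{2m+\frac{2d}{2s+d}}\epsilon_0^2+K^{-\frac{8s}{3(2s+d)}}|\log\epsilon_0|^{-\frac{s}{2s+d}}, \tag{1.1}
$$
where $\epsilon_0$ is the size of the near-field correlations at wavenumbers up to $K$. They obtained the same logarithmic term for far-field data, and later treated biharmonic waves [24] and random potentials [25]. Li, Liang and Wang [16] proved a Lipschitz-type bound for a single source at one large wavenumber. Their argument uses $h\ge0$, and the wavenumber must exceed a multiple of $\|h\|_{L^1}^{-1}$, so it does not give a uniform comparison of two sources. Instability results for deterministic problems include [11, 12, 17]. We know of none for the present model.

Our aim is to find the optimal estimate. Consider
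$$
\Delta u+k^2u=f\quad\text{in }\mathbb R^d,\qquad \lim_{|x|\to\infty}|x|^{\frac{d-1}2}(\partial_{|x|}u-iku)=0, \tag{1.2}
$$
where $d\ge2$ and $f$ has order $m\in\mathbb R$ and is supported in a bounded domain $D\Subset B_R$. We keep the a priori bounds of [23]. For $s>0$, $K\ge1$ and $0<\epsilon<1$, set $E=|\log\epsilon|$ and
$$
\Lambda=K+\frac{E}{\log(e+E/K)},\qquad
\sigma=\begin{cases}\max\{s,1\},&m\ne0,\\ s,&m=0,\end{cases}\qquad
\gamma_\nu=\min\Big\{\sigma,\frac{2\sigma}{2\sigma+\nu}\Big\}.
$$
We prove that, over all admissible pairs of sources whose normalized data differ by at most $\epsilon$,
$$
\sup\|h_1-h_2\|_{L^2}\asymp\epsilon^{\frac{2\sigma}{2\sigma+d}}+\Lambda^{-\gamma_\nu}, \tag{1.3}
$$
uniformly in $K$ and $\epsilon$. Here $\nu=1$ for near-field data and $\nu=d-1$ for the far-field data of [23]. For a single source with $m\neq0$, the optimal second term is $\Lambda^{-1}$.

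For comparison, fix $K$. Estimate (1.1) bounds $\|h\|_{L^2}$ by a negative power of the logarithm with exponent below $1/4$. Under the same hypotheses we obtain $\log E/E$ for one source, and $(\log E/E)^{\gamma_1}$ with $\gamma_1\ge2/3$ for two.

The upper bound has three ingredients. First, the symmetry of the covariance forces a Lipschitz bound on $h$ when $m\ne0$. Second, we estimate the lower-order symbol in mean square, by a trace inequality of the kind used in [1]. The resulting loss of $\nu/2$ derivatives is the one familiar from the X-ray and Radon transforms [19]. Third, we continue the data by polynomial interpolation. This last argument, including the scale $E/\log(e+E/K)$, is the one used by Qiu, Xu, Zhao and Zhao [20] for a deterministic diffusion problem; see also [6, 10]. For the lower bound, we hide an oscillating strength behind a lower-order term of the permitted size.

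Section 2 collects definitions and tools, and Section 3 describes the data. Sections 4 and 5 treat near-field and far-field data, and Section 6 concludes. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when the reverse bound also holds. Unless stated otherwise, $C$ depends only on $d,m,s,D$, the a priori constants $M,Q$, and the order of any derivative or seminorm involved.

## 2. Preliminaries

Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat\phi(\xi)=\mathcal F\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\,dx$. We identify an operator with its kernel, a function of $x$ with multiplication by it, and a function of $\xi$ with the corresponding Fourier multiplier. If $T$ has symbol $c_T(x,\eta)=e^{-ix\cdot\eta}T(e^{i\eta\cdot})(x)$, put
$$
\widehat T(\xi,\eta)=\iint T(x,y)e^{-ix\cdot\xi+iy\cdot\eta}\,dx\,dy=\int e^{-ix\cdot(\xi-\eta)}c_T(x,\eta)\,dx. \tag{2.1}
$$

**Definition 2.1.** A centered real generalized Gaussian random function $f$, almost surely compactly supported in $D$, is *microlocally isotropic of order $m$* if its covariance $C_f$ is a classical pseudo-differential operator with principal symbol $h(x)|\eta|^{-m}$, where $0\le h\in C_0^\infty(D)$. We call $h$ its *strength*.

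Note that $\widehat{C_f}(\xi,\eta)=\mathbb E[\hat f(\xi)\overline{\hat f(\eta)}]$. We shall use the following uniform form of the stationary phase bound (cf. [22, Chapter VIII]).

**Lemma 2.1.** *Let $A$ range over a bounded subset of $C_0^\infty(\mathbb R^n)$. Let $\Psi$ be real, with derivatives of each order $\ge2$ uniformly bounded on a neighborhood of $\operatorname{supp}A$ of fixed width. If $|\det\nabla^2\Psi|\gtrsim1$ on $\operatorname{supp}A$, then $|\int e^{i\rho\Psi}A|\lesssim\rho^{-n/2}$ for $\rho\ge1$.*

*Proof.* By a partition of unity, we may assume that $A$ is supported in a small ball on which $|\nabla\Psi(v+y)-\nabla\Psi(v)|\gtrsim|y|$. The squared modulus of the integral is
$$
\iint e^{i\rho(\Psi(v+y)-\Psi(v))}A(v+y)\overline{A(v)}\,dv\,dy.
$$
Integration by parts in $v$ bounds this by $C\int(1+\rho|y|)^{-n-1}dy\lesssim\rho^{-n}$. ∎

The rest of this section prepares the examples. A translation does not change $|\widehat T|$, and the center of the measurement sphere will play no role. We may therefore assume $\overline{B_{3r}}\subset D$ for a fixed $r>0$. Fix a radial $\chi\in C_0^\infty(B_r)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{r/2}$. The next lemma is a variant of the maximally flat filters of [8].

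**Lemma 2.2.** *There are $C_*\ge1$ and a bounded sequence of radial functions $\pi_N$ in the Schwartz space such that $\Pi(\xi)=\pi_N(\xi/N)$ satisfies $0\le\Pi\le1$, $\operatorname{supp}\mathcal F^{-1}\Pi\subset B_{r/2}$, and*
$$
1-\Pi(\xi)\le(C_*|\xi|/N)^{2N}\quad\text{for all }\xi,\qquad \Pi(\xi)\le2^{-N}\quad\text{for }|\xi|\ge C_*N.
$$

*Proof.* Let $g=\hat\psi^2$, where $\psi\in C_0^\infty(B_{r/12})$ is radial and nonnegative with integral one. Then $0\le g\le1$ and $1-g(\xi)\lesssim|\xi|^2$. Choose a smooth $\Theta:[0,1]\to[0,1]$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. Its Bernstein polynomial is
$$
p_N(t)=\sum_{j=0}^{3N}\Theta\Big(\frac j{3N}\Big)\binom{3N}{j}t^j(1-t)^{3N-j}.
$$
The finite difference formula for its derivatives gives $|p_N^{(l)}|\le\|\Theta^{(l)}\|_\infty$ on $[0,1]$. Since $p_N(0)=0$, the functions $\pi_N=p_N\circ g$ are bounded in the Schwartz space.

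The two stated inequalities follow from $p_N(t)\le(8t)^N$ and $1-p_N(t)\le(8(1-t))^N$. Finally, $\mathcal F^{-1}\Pi$ is a combination of convolutions of at most $3N$ functions supported in $B_{r/(6N)}$. ∎

We also need a multiplier of order $-m/2$ with compactly supported kernel. If $m=0$, let $q=1$. Otherwise choose an integer $j\ge|m|/2$ and a smooth real radial $q_0$ equal to $|\xi|^{-m/2-2j}$ for $|\xi|\ge1$, and put
$$
q=|\xi|^{2j}\,\mathcal F\big[\chi(2\,\cdot)\,\mathcal F^{-1}q_0\big].
$$
Away from the origin, $\mathcal F^{-1}q_0$ agrees with a Schwartz function. Hence $q-|\xi|^{-m/2}$ and its derivatives decrease rapidly at infinity. Also $q=O(|\xi|^{|m|})$ near zero.

For $\rho\ge1$, set $P(\xi)=\rho^{-m/2}q(\xi/\rho)$. Its kernel is supported in $B_{r/2}$. Considering $|\eta|\le\rho$ and $|\eta|\ge\rho$ separately gives
$$
|P(\eta)|\lesssim\langle\eta\rangle^{-m/2},\qquad |P(\eta)|(\rho+|\eta|)^{-m/2}\lesssim\langle\eta\rangle^{-m},\qquad |P(\eta)^2-\langle\eta\rangle^{-m}|\lesssim\rho\langle\eta\rangle^{-m-1}. \tag{2.2}
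$$

**Definition 2.2.** A family of classical pseudo-differential operators $T$ with principal symbols $h(x)|\eta|^{-m}$ is *controlled* if the kernels are real, symmetric and supported in $B_{2r}\times B_{2r}$, and, uniformly in the family,
$$
\|h\|_\infty+\|h\|_{H^s}+\|T\|_{H^{-m/2}\to H^{m/2}}\lesssim1,\qquad |c_T(x,\eta)-h(x)\langle\eta\rangle^{-m}|\lesssim\langle\eta\rangle^{-m-1}.
$$
No sign is required of $h$ or $T$.

**Lemma 2.3.** *Let $h\in C_0^\infty(B_r)$ be real, with $\|h\|_\infty+\|h\|_{H^s}\lesssim1$. If $m\ne0$, assume also $|\partial^\alpha h|\lesssim\rho^{|\alpha|-1}$ for all $\alpha$. Then $PhP$ is controlled. If $m\ne0$ and $\rho=N$, so is $(1-\Pi)PhP(1-\Pi)$.*

*Proof.* The operator bound follows from (2.2), so only the symbol bound for $m\ne0$ needs proof. The function $g(x)=\rho h(x/\rho)$ and all its derivatives are uniformly bounded. By the composition formula [9, Section 18.1], the operator $qg$ has symbol $g(x)q(\eta)+O(\langle\eta\rangle^{-m/2-1})$. Rescaling gives
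$$
c_{PhP}(x,\eta)=h(x)P(\eta)^2+O\big(|P(\eta)|(\rho+|\eta|)^{-m/2-1}\big).
$$
Now use (2.2) and $|h|\lesssim\rho^{-1}$. For the last assertion, replace $q$ by $(1-\pi_N)q$, which satisfies the same estimates uniformly in $N$. ∎

## 3. Direct problem

Let $\Phi_k$ be the outgoing fundamental solution of $-\Delta-k^2$. For any compactly supported distribution $f$, problem (1.2) has the unique solution $u=-\Phi_k*f$, which is smooth outside $\operatorname{supp}f$. Exterior data are therefore defined for every $m$.

For $\theta\in\mathbb S^{d-1}$, Green's formula gives
$$
\hat f(k\theta)=\int_{\partial B_R}\big(\partial_nu+ik(\theta\cdot n)u\big)e^{-ik\theta\cdot x}\,dS.
$$
Thus $\widehat{C_f}(k\omega,k\theta)=\mathbb E[\hat f(k\omega)\hat f(-k\theta)]$ is a sum $I_1+\dots+I_4$ of four integrals of correlations of the Cauchy data against plane waves. The quantity $\epsilon_0$ in (1.1) is the supremum of $(\sum_j|I_j|^2)^{1/2}$ over the directions and $k\le K$.

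The far-field pattern is $u^\infty(\theta,k)=c_dk^{(d-3)/2}\hat f(k\theta)$ with $c_d\ne0$. The far-field data of [23] are $\mathbb E[u^\infty(\theta,tk)\overline{u^\infty(\theta,k)}]$ for $1\le t\le2$. These are known multiples of $\widehat{C_f}(tk\theta,k\theta)$.

For two sources, let $T=C_{f_1}-C_{f_2}$ and define the discrepancies
$$
\mathcal E_{\rm n}(k)=\langle k\rangle^m\sup_{\omega,\theta\in\mathbb S^{d-1}}|\widehat T(k\omega,k\theta)|,\qquad
\mathcal E_{\rm f}(k)=\langle k\rangle^m\sup_{\theta\in\mathbb S^{d-1},\,1\le t\le2}|\widehat T(tk\theta,k\theta)|. \tag{3.1}
$$
The weight compensates for the natural size of the correlations.

Each pointwise correlation of the Cauchy data has the form $\langle C_f,v_1\otimes v_2\rangle$, where $v_1,v_2$ solve the homogeneous Helmholtz equation in $D$. The next lemma computes these pairings for our examples.

**Lemma 3.1.** *Let $(\Delta+k^2)v_j=0$ in $B_{3r}$ for $j=1,2$.*

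*(i) If $h\in C_0^\infty(B_r)$ and $G$ is a radial multiplier with kernel supported in $B_r$, then $\langle GhG,v_1\otimes v_2\rangle=G(k)^2\int hv_1v_2$, where $G(k)$ is the value on $|\xi|=k$.*

*(ii) If $\widehat T=(|\xi|^2-|\eta|^2)\widehat U$ with $U\in C_0^\infty(B_r\times B_r)$, then $\langle T,v_1\otimes v_2\rangle=0$.*

*Proof.* The spherical mean of $v_j$ about $x\in B_r$ is a smooth radial solution. It therefore equals $v_j(x)$ times the spherical mean of a plane wave about the origin. Hence $Gv_j=G(k)v_j$ in $B_r$, which gives (i). For (ii), write $T=(\Delta_y-\Delta_x)U$ and integrate by parts. ∎

## 4. Inverse problem using near-field data

Write $c$ for the symbol of $C_f$, and let $a(x,\eta)=c(x,\eta)-h(x)|\eta|^{-m}$. Fix $M,Q>0$. We use the a priori bounds of [23], with no restriction on $m$.

*Assumption (A). The source is microlocally isotropic of order $m$, and*
$$
|h|\le M,\qquad \|h\|_{H^s}\le Q,\qquad |c(x,\eta)|\le M(1+|\eta|)^{-m},\qquad |a(x,\eta)|\le M|\eta|^{-m-1}\ \text{ for }|\eta|\ge1.
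$$

For $m\ne0$, the bound on $a$ already controls one derivative of $h$.

**Lemma 4.1.** *Under (A), $|m|\,|\nabla h|\le2M$. In particular, $\|h\|_{H^\sigma}\lesssim1$.*

*Proof.* Let $c^{(1)}$ be the homogeneous term of degree $-m-1$ in $c$. Letting $|\eta|\to\infty$ in (A) gives $|c^{(1)}(x,\theta)|\le M$ for $|\theta|=1$. Since $C_f$ is symmetric, the formula for the adjoint symbol [9, Section 18.1] yields
$$
c^{(1)}=\overline{c^{(1)}}-i\nabla_\eta\cdot\nabla_x\big(h|\eta|^{-m}\big).
$$
Hence $m\,\theta\cdot\nabla h(x)=2\operatorname{Im}c^{(1)}(x,\theta)$ for every unit vector $\theta$. ∎

Next we continue the data, by the interpolation argument of [20]. In the following two lemmas, $f_1,f_2$ satisfy (A), $T=C_{f_1}-C_{f_2}$ and $h=h_1-h_2$.

**Lemma 4.2.** *There is $\lambda\ge K$ with $\lambda\asymp\Lambda$ and the following property. Let $F(z)=\widehat T(z\xi_0,z\eta_0)$, where $|\xi_0|\le2$ and $|\eta_0|=1$. If $\langle k\rangle^m|F(k)|\le\epsilon$ on $[K/2,K]$, then*
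$$
\lambda^m|F(k)|\lesssim\epsilon_*:=\epsilon+e^{-\lambda/2},\qquad \lambda/2\le k\le\lambda.
$$

*Proof.* Let $R_0=\sup_D|x|$. The function $F$ is entire and is bounded by a polynomial times $e^{3R_0|\operatorname{Im}z|}$. On the real axis, (2.1) gives $|F(k)|\lesssim\langle k\rangle^{|m|}$. Apply the Phragmén–Lindelöf principle to $F(z)e^{\pm3iR_0z}(z\pm i)^{-\lceil|m|\rceil}$ in the two half-planes. This gives the uniform bound $|F(z)|\lesssim e^{b|z|}$ with $b=3R_0+1$.

Set $c_0=(32b+16)^{-1}$ and
$$
\lambda=\max\Big\{K,\frac{c_0E}{\log(e+E/K)}\Big\}.
$$
If $\lambda=K$ there is nothing to prove, so assume $\lambda>K$. Then $\lambda\le E/2$.

Let $n=\lceil(4b+1)\lambda\rceil$, and let $L$ be the polynomial of degree at most $n$ interpolating $F$ at $k_j=K/2+jK/(2n)$, $0\le j\le n$. For $0\le k\le\lambda$, Lagrange's formula gives
$$
|L(k)|\lesssim\lambda^{|m|}\epsilon\sum_{j=0}^n\frac{(2n\lambda/K)^n}{j!(n-j)!}\le\lambda^{|m|}\epsilon\,(4e\lambda/K)^n.
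$$
Since $n\log(4e\lambda/K)\le4(4b+2)\lambda\log(e+E/K)=E/2$, we get $|L(k)|\lesssim\lambda^{|m|}e^{-\lambda}$. Hermite's remainder formula gives
$$
|F(k)-L(k)|=\Big|\frac1{2\pi i}\int_{|z|=4\lambda}\frac{F(z)}{z-k}\prod_{j=0}^n\frac{k-k_j}{z-k_j}\,dz\Big|\lesssim e^{4b\lambda}3^{-n}\le e^{-\lambda}.
$$
The claim follows because $\lambda^{2|m|}e^{-\lambda}\lesssim e^{-\lambda/2}$. ∎

Put $g_\theta(x)=\lambda^m(a_1-a_2)(x,\lambda\theta)$. It is supported in $\overline D$, and (2.1) gives
$$
\hat h(\zeta)=\lambda^m\widehat T(\lambda\theta+\zeta,\lambda\theta)-\hat g_\theta(\zeta),\qquad\|g_\theta\|_{L^2}\lesssim\lambda^{-1}. \tag{4.1}
$$

**Lemma 4.3.** *If $\mathcal E_{\rm n}\le\epsilon$ on $[K/2,K]$, then for $0<\rho\le\lambda$,*
$$
\int_{|\zeta|\le\rho}|\hat h|^2\,d\zeta\lesssim\rho^d\epsilon_*^2+\rho\lambda^{-2}.
$$

*Proof.* Let $\Sigma_\theta=\{\lambda(\omega-\theta):\omega\in\mathbb S^{d-1}\}\cap\overline{B_\rho}$. By rotation invariance and polar coordinates on the sphere, the image of $d\omega\,d\theta$ under $\zeta=\lambda(\omega-\theta)$ has density
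$$
C_d\,\lambda^{1-d}|\zeta|^{-1}(4-|\zeta|^2/\lambda^2)^{(d-3)/2},\qquad|\zeta|<2\lambda.
$$
This is $\gtrsim\lambda^{1-d}\rho^{-1}$ on $B_\rho$. Hence (4.1) and Lemma 4.2 give
$$
\int_{|\zeta|\le\rho}|\hat h|^2\,d\zeta\lesssim\rho\sup_\theta\int_{\Sigma_\theta}|\hat h|^2\,dS\lesssim\rho^d\epsilon_*^2+\rho\sup_\theta\int_{\Sigma_\theta}|\hat g_\theta|^2\,dS.
$$

On $\Sigma_\theta$ we have $\omega\cdot\theta\ge1/2$, so $\Sigma_\theta$ is a graph over part of $\theta^\perp$ with $dS\le2\,d\zeta'$. Take $\theta$ as the last coordinate direction, and let $\mathcal F'$ be the Fourier transform in the other variables. The Cauchy–Schwarz inequality gives, for every $\zeta_d$,
$$
|\hat g_\theta(\zeta',\zeta_d)|^2\lesssim\int|\mathcal F'g_\theta(\zeta',x_d)|^2\,dx_d.
$$
By Plancherel's theorem, $\int_{\Sigma_\theta}|\hat g_\theta|^2dS\lesssim\|g_\theta\|_{L^2}^2\lesssim\lambda^{-2}$. ∎

We can now prove the stability estimate.

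**Theorem 4.1.** *Let $f_1,f_2$ satisfy (A), and let $K\ge1$ and $0<\epsilon<1$. If $\mathcal E_{\rm n}\le\epsilon$ on $[K/2,K]$, then*
$$
\|h_1-h_2\|_{L^2}\lesssim\epsilon^{\frac{2\sigma}{2\sigma+d}}+\Lambda^{-\gamma_1}.
$$

*Proof.* Lemmas 4.1 and 4.3 give, with $\nu=1$,
$$
\|h\|_{L^2}\lesssim\rho^{d/2}\epsilon_*+\rho^{\nu/2}\lambda^{-1}+\rho^{-\sigma},\qquad0<\rho\le\lambda. \tag{4.2}
$$
Choose $\rho=\min\{\epsilon^{-2/(2\sigma+d)},\lambda^{2/(2\sigma+\nu)},\lambda\}$. Every term on the right is then $O(\rho^{-\sigma})$, and $\rho^{-\sigma}\le\epsilon^{2\sigma/(2\sigma+d)}+\lambda^{-\gamma_\nu}$. ∎

**Remark 4.1.** Theorem 4.1 implies (1.1). Take $m>d-1$, $f_2=0$ and $\epsilon=2\langle K\rangle^m\epsilon_0$. We may assume $\epsilon<1$, since otherwise (1.1) follows from $\|h\|_{L^2}\le Q$. Both exponents in the theorem are at least $\vartheta=2s/(2s+d)$. If $\epsilon\ge1/K$, then $\epsilon^\vartheta\le K^{d/(2s+d)}\epsilon$. Otherwise $\epsilon\le2/\Lambda$. Finally,
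$$
\Lambda\gtrsim K^{3/4}(K+E)^{1/4}\gtrsim K^{2/3}|\log\epsilon_0|^{1/4}.
$$

We turn to optimality. The first step is to realize controlled operators by Gaussian sources.

**Lemma 4.4.** *Let $T$ be controlled. For all sufficiently small $c_1>0$, uniformly in the family, there are sources satisfying (A) with $C_{f_1}-C_{f_2}=c_1T$ and $h_1-h_2=c_1h$. If $T\ge0$ and $h\ge0$, one can take $f_2=0$.*

*Proof.* Choose a real $\chi_1\in C_0^\infty(D)$ equal to one on $B_{3r}$, and let $T_*=\chi_1(1-\Delta)^{-m/2}\chi_1$. Since $T=\chi_1T\chi_1$, there is a uniform $C_0\ge\|h\|_\infty$ such that
$$
|(T\phi,\phi)|\le C_0\|\chi_1\phi\|^2_{H^{-m/2}}=C_0(T_*\phi,\phi).
$$
Thus $c_1(C_0T_*+T)$ and $c_1C_0T_*$ are real, symmetric and nonnegative. By the Bochner–Minlos theorem, they are covariances of centered generalized Gaussian random functions. Multiplying these by a cutoff in $C_0^\infty(D)$ equal to one near $\operatorname{supp}\chi_1$ leaves the covariances unchanged. Assumption (A) holds for small $c_1$. In the nonnegative case, omit $T_*$. ∎

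The following construction will serve for both kinds of data. Let
$$
p(\xi,\eta)=|\xi|^2-|\eta|^2,\quad\nu=1,\qquad\text{or}\qquad p(\xi,\eta)=\xi\wedge\eta=(\xi_i\eta_j-\xi_j\eta_i)_{i<j},\quad\nu=d-1.
$$
The first polynomial vanishes at the points used in $\mathcal E_{\rm n}$, and the second at those used in $\mathcal E_{\rm f}$. Call a function depending on $\rho$ *negligible* if each of its Schwartz seminorms is $O(\rho^{-j})$ for every $j$.

We begin with the strength. Fix $\kappa=r/32$ and a real nonzero $\beta\in C_0^\infty((1,2))$. Define $h=\chi h_0$, where
$$
\hat h_0(\zeta)=\rho^{-\sigma-d/2}\cos(\kappa|\zeta|^2/\rho)\,\beta(|\zeta|/\rho)\,Y(\zeta/|\zeta|).
$$
Here $Y$ is a real even function on the sphere with $|Y|\le1$ and $\|Y\|_{L^2}\gtrsim1$. Its derivatives of order $j$ are $O(\rho^{(1-\delta)j})$ for a fixed $\delta\in(0,1]$. We take $Y=1$ except in one case in Section 5, where $m=0$. Fourier inversion gives
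$$
h_0(x)=\frac{\rho^{d/2-\sigma}}{2(2\pi)^d}\sum_\pm\int e^{i\rho(x\cdot\zeta\pm\kappa|\zeta|^2)}\beta(|\zeta|)Y(\zeta/|\zeta|)\,d\zeta. \tag{4.3}
$$
For $|x|\ge r/2$, the phase has gradient at least $|x|/2$. Integration by parts shows that $h-h_0$ is negligible. Consequently there is $\rho_0\ge2$ such that, for $\rho\ge\rho_0$,
$$
\|h\|_{L^2}\asymp\rho^{-\sigma},\qquad\|h\|_{H^s}\lesssim1,\qquad\|\hat h\|_\infty\lesssim\rho^{-\sigma-d/2}. \tag{4.4}
$$
If $Y=1$, Lemma 2.1 also gives
$$
\|\partial^\alpha h_0\|_\infty+\|\partial^\alpha h\|_\infty\lesssim\rho^{|\alpha|-\sigma}. \tag{4.5}
$$
In that case $PhP$ is controlled by Lemma 2.3, since $\sigma\ge1$ when $m\ne0$.

For the logarithmic term we choose
$$
N=\lceil2eC_*\Lambda\rceil,\qquad\rho=\max\{\rho_0,2C_*\}\,N^{\gamma_\nu/\sigma}. \tag{4.6}
$$
Then $\rho\lesssim N\le\rho^{\sigma/\gamma_\nu}$ and $\|h\|_{L^2}\asymp\Lambda^{-\gamma_\nu}$. The inequality $\log y\le y^{1/2}$ gives $e\Lambda/K\ge(e+E/K)^{1/2}$. Hence
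$$
(2C_*K/N)^{2N}\le(e+E/K)^{-\Lambda}\le e^{-K}\epsilon,
$$
and Lemma 2.2 yields
$$
1-\Pi(\xi)\le\min\{1,|\xi|^2\}\,e^{-K}\epsilon,\qquad|\xi|\le2K. \tag{4.7}
$$

Next we construct the lower-order term. Let $\varphi=p/(\langle\xi\rangle+\langle\eta\rangle)$. All its derivatives of positive order are bounded on $|\xi-\eta|\le3$. On the target space of $p$, fix a real even $w\in C_0^\infty$ with integral one. Take its support in a ball about zero so small that, for $z$ in this ball,
$$
|\nabla(z\cdot\varphi)|\le\kappa,\qquad\|\nabla^2(z\cdot\varphi)\|\le\kappa\qquad\text{on }|\xi-\eta|\le3. \tag{4.8}
$$
Set $W=\hat w$ and
$$
V(Z)=-\int_0^1\nabla W(tZ)\,dt=\int_0^1\!\!\int iz\,e^{-itz\cdot Z}w(z)\,dz\,dt.
$$
Then $V$ is real and odd, and $Z\cdot V(Z)=1-W(Z)$.

With $G=P\Pi$ and $\ell=\rho\langle\xi/\rho\rangle+\rho\langle\eta/\rho\rangle$, define kernels $J$ and $U$ by
$$
\widehat J=\hat h_0(\xi-\eta)W(p/\ell),\qquad \widehat U=G(\xi)G(\eta)\hat h_0(\xi-\eta)\,\ell^{-1}V(p/\ell).
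$$
Finally, put $X(x,y)=\chi(x)\chi(y)$ and define $T$ by
$$
\widehat T(\xi,\eta)=P(\xi)P(\eta)\big(1-\Pi(\xi)\Pi(\eta)\big)\hat h(\xi-\eta)+p(\xi,\eta)\cdot\widehat{XU}(\xi,\eta). \tag{4.9}
$$
The last term does not contribute to the data. Its purpose is to restore the bound on the lower-order symbol. To verify that bound, we introduce
$$
b_\pm(x,\eta)=\rho^{d/2-\sigma}\int e^{i\rho(x\cdot\zeta\pm\kappa|\zeta|^2)}A_\eta(\zeta)\,Y(\zeta/|\zeta|)\,W(\rho F_\eta(\zeta))\,d\zeta, \tag{4.10}
$$
where
$$
A_\eta(\zeta)=(\rho+|\eta|)^{m/2}G(\eta+\rho\zeta)\beta(|\zeta|),\qquad F_\eta(\zeta)=\varphi(\eta/\rho+\zeta,\eta/\rho).
$$
Since $\rho\lesssim N$, we have for all $\alpha$ and $j$
$$
|\partial_\xi^\alpha[G(\rho\xi)]|\lesssim(\rho\langle\xi\rangle)^{-m/2}\langle\rho\xi/N\rangle^{-j}. \tag{4.11}
$$
In particular, the amplitudes $A_\eta$ form a bounded subset of $C_0^\infty$.

**Lemma 4.5.** *Suppose that $\|h\|_\infty+\|J\|_{L^2\to L^2}\lesssim1$. If $2\sigma+\nu>2$, suppose also that*
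$$
|b_\pm(x,\eta)|\lesssim\langle\eta\rangle^{-1}+\rho^{-\sigma-\nu/2},\qquad|x|\le2r,\quad\eta\in\mathbb R^d. \tag{4.12}
$$
*Then the operator (4.9) is controlled, with principal symbol $h|\eta|^{-m}$.*

*Proof.* Both $p$ and $\widehat{XU}$ are real, even in $(\xi,\eta)$, and odd under interchange of $\xi$ and $\eta$. Thus $T$ has a real symmetric kernel. This kernel is supported in $B_{2r}\times B_{2r}$, because multiplication by $p$ corresponds to a differential operator. Since $G$ is a Schwartz function, $T-PhP$ has a smooth kernel. So $T$ is classical, with the stated principal symbol.

We claim that $(1-X)U$ is negligible. Insert the integral for $V$ and rescale $(\xi,\eta)$ by $\rho$. Then $U(x,y)$ becomes a superposition, over $t$ and $z$, of integrals in $(\xi,\eta)$ with phase $\rho\Psi$, where
$$
\Psi=x\cdot\xi-y\cdot\eta\pm\kappa|\xi-\eta|^2-tz\cdot\varphi(\xi,\eta),\qquad1\le|\xi-\eta|\le2.
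$$
By (4.8), $|\nabla\Psi-(x,-y)|\le7\kappa$. On $\operatorname{supp}(1-X)$ we have $|(x,y)|\ge r/2$, and hence $|\nabla\Psi|\gtrsim\langle(x,y)\rangle$. The higher derivatives of $\Psi$ are bounded.

By (4.11) and $N\le\rho^{\sigma/\gamma_\nu}$, the amplitude has $L^1$ norm bounded by a fixed power of $\rho$. The same holds after any fixed number of differentiations in $(x,y)$. By (4.11) and the bounds on $Y$, each integration by parts gains a factor $\rho^{-\delta}\langle(x,y)\rangle^{-1}$. This proves the claim.

The kernel of $G(h_0-h)G$ is also negligible, since the Schwartz seminorms of $G$ grow polynomially in $\rho$. From $p\cdot\widehat U=G(\xi)G(\eta)(\hat h_0(\xi-\eta)-\widehat J)$ we conclude that
$$
T=PhP-GJG+\text{a negligible kernel}.
$$
The operator $PhP$ is controlled by Lemma 2.3. The operator bound for $GJG$ follows from (2.2) and the hypothesis on $J$. The symbol of $GJG$ is
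$$
\tfrac12(2\pi)^{-d}\,P(\eta)(\rho+|\eta|)^{-m/2}\,\Pi(\eta)(b_++b_-).
$$
By (2.2), it remains to show that $\Pi(\eta)|b_\pm|\lesssim\langle\eta\rangle^{-1}$ for $|x|\le2r$. Note that $\Pi(\eta)\le\Pi(\eta)^{1/2}\lesssim N\langle\eta\rangle^{-1}$.

If $2\sigma+\nu>2$, then $\rho^{-\sigma-\nu/2}\lesssim N^{-1}$, and (4.12) gives the bound. Otherwise $\rho\ge2C_*N$. For $|\zeta|\ge1$, one of $\eta$ and $\eta+\rho\zeta$ then has length at least $C_*N$. Lemma 2.2 gives
$$
\Pi(\eta)|b_\pm|\lesssim\rho^{d/2}\sup_{1\le|\zeta|\le2}\Pi(\eta)\Pi(\eta+\rho\zeta)\le\rho^{d/2}2^{-N/2}\Pi(\eta)^{1/2}\lesssim\langle\eta\rangle^{-1}.\qquad∎
$$

**Theorem 4.2.** *For every $K\ge1$ and $0<\epsilon<1$, there are sources $f_1,f_2$ satisfying (A) such that $\mathcal E_{\rm n}\le\epsilon$ on $(0,K]$ and*
$$
\|h_1-h_2\|_{L^2}\gtrsim\epsilon^{\frac{2\sigma}{2\sigma+d}}+\Lambda^{-\gamma_1}.
$$

*Proof.* It suffices to attain each term separately. By Lemma 4.4, we need only find controlled operators with discrepancy $O(\epsilon)$. Take $Y=1$.

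For the Hölder term, use $T=PhP$ with $\rho=\rho_0\epsilon^{-2/(2\sigma+d)}$. By (2.2) and (4.4),
$$
|\widehat T(\xi,\eta)|\lesssim\epsilon\,\langle\xi\rangle^{-m/2}\langle\eta\rangle^{-m/2},\qquad\|h\|_{L^2}\asymp\epsilon^{\frac{2\sigma}{2\sigma+d}}. \tag{4.13}
$$

For the logarithmic term, use (4.6) and (4.9) with $p=|\xi|^2-|\eta|^2$. The discrepancy is $O(\epsilon)$ by (4.7), so it remains to check the hypotheses of Lemma 4.5. Here $\varphi=\langle\xi\rangle-\langle\eta\rangle$. Thus $J$ is the average, against $w(z)\,dz$, of the conjugates of $h_0$ by the unitary multipliers $e^{-iz\rho\langle\xi/\rho\rangle}$. By (4.5), $\|h\|_\infty+\|J\|\lesssim1$.

To prove (4.12), put $\xi'=\eta/\rho+\zeta$. Split $A_\eta$ smoothly into parts supported in $|\xi'|\le1/4$ and $|\xi'|\ge1/8$. On the first part $|\eta/\rho|\ge3/4$, so $|F_\eta|\gtrsim1$. Since $W$ decreases rapidly, this part contributes $O(\rho^{-j})$ for every $j$.

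On the second part, $|\nabla F_\eta|=|\xi'|/\langle\xi'\rangle\gtrsim1$. Insert $W=\hat w$ and regard (4.10) as an integral in $(\zeta,z)\in\mathbb R^{d+1}$, with phase $x\cdot\zeta\pm\kappa|\zeta|^2-zF_\eta(\zeta)$. Its Hessian is
$$
\begin{pmatrix}H&-\nabla F_\eta\\-\nabla F_\eta^{\top}&0\end{pmatrix},\qquad H=\pm2\kappa I-z\nabla^2F_\eta.
$$
By (4.8), the eigenvalues of $\pm H$ lie in $[\kappa,3\kappa]$. The determinant therefore has modulus $|\det H|\,|\nabla F_\eta^\top H^{-1}\nabla F_\eta|\gtrsim1$. Lemma 2.1 gives $|b_\pm|\lesssim\rho^{d/2-\sigma-(d+1)/2}=\rho^{-\sigma-1/2}$, as required. ∎

**Remark 4.2.** The logarithmic term remains optimal if all correlations of the Cauchy data at each wavenumber are measured pointwise. For the second example, Lemma 3.1 gives
$$
\langle T,v_1\otimes v_2\rangle=P(k)^2\big(1-\Pi(k)^2\big)\int hv_1v_2.
$$
For $x\in\partial B_R$, both $\Phi_k(x-\cdot)$ and its gradient are $O(k^{-1}+k^d)$ on $B_r$. By (4.7), the pointwise correlations of the two sources differ by at most $C_Re^{-K/2}\epsilon$ for $0<k\le K$. The same lower bound therefore holds for the data norm of [23].

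Estimate (1.1) concerns one source. In that case the positivity of the covariance improves the rate further.

**Theorem 4.3.** *Let $m\ne0$, $\sigma_1=\max\{s,1+d/2\}$, $K\ge1$ and $0<\epsilon<1$. If $f$ satisfies (A) and $\langle\xi\rangle^m\,\mathbb E|\hat f(\xi)|^2\le\epsilon$ for $K/2\le|\xi|\le K$, then*
$$
\|h\|_{L^2}\lesssim\epsilon^{\frac{2\sigma_1}{2\sigma_1+d}}+\Lambda^{-1}.
$$
*The reverse inequality holds for some source satisfying (A) whose discrepancies $\mathcal E_{\rm n}$ and $\mathcal E_{\rm f}$ from the zero source are at most $\epsilon$ on $(0,K]$.*

*Proof.* Apply Lemma 4.2 with $f_2=0$ and $\xi_0=\eta_0$, and then the Cauchy–Schwarz inequality. This gives
$$
\lambda^m|\widehat{C_f}(\xi,\eta)|\lesssim\epsilon_*,\qquad\lambda/2\le|\xi|,|\eta|\le\lambda. \tag{4.14}
$$

*Case 1: $s\ge1+d/2$.* Fix $|\eta|=3\lambda/4$. By (2.1), (4.14) and Plancherel's theorem,
$$
\|h\|_{L^2}\lesssim\rho^{d/2}\epsilon_*+\lambda^{-1}+\rho^{-s},\qquad0<\rho\le\lambda/4.
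$$
Choose $\rho=\frac14\min\{\lambda,\epsilon^{-2/(2s+d)}\}$.

*Case 2: $s<1+d/2$.* Fix a nonzero Schwartz function $\phi$ with $\hat\phi$ supported in $1/2<|\xi|<1$. Put $\phi_y(x)=\lambda^{d/2}\phi(\lambda(x-y))$ and $g(y)=\lambda^m(C_f\phi_y,\phi_y)\ge0$. By (4.14),
$$
\int g\,dy=(2\pi)^{-d}\lambda^{m-d}\int\widehat{C_f}(\xi,\xi)|\hat\phi(\xi/\lambda)|^2\,d\xi\lesssim\epsilon_*.
$$
The contribution of $a$ to $g(y)$ is $O(\lambda^{-1}\|\hat\phi_y\|_{L^1}\|\phi_y\|_{L^1})=O(\lambda^{-1})$. With $\hat\psi=|\xi|^{-m}\hat\phi$, Lemma 4.1 gives
$$
g(y)=\int h(y+x/\lambda)\psi(x)\overline{\phi(x)}\,dx+O(\lambda^{-1})=(\psi,\phi)\,h(y)+O(\lambda^{-1}),
$$
where $(\psi,\phi)>0$. For a suitable $C$, the function $v=(h-C/\lambda)_+$ therefore satisfies $\|v\|_{L^1}\lesssim\epsilon_*$. It is uniformly Lipschitz, so $\|v\|_\infty^{d+1}\lesssim\|v\|_{L^1}$. Hence
$$
\|h\|_{L^2}\lesssim\|v\|_{L^2}+\lambda^{-1}\lesssim\epsilon_*^{\frac{d+2}{2d+2}}+\lambda^{-1},
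$$
which gives the claimed bound.

For the lower bound, we use two nonnegative operators. The first is $PhP$, with $\rho=\epsilon^{-2/(2\sigma_1+d)}$ and $h=\rho^{d/2-\sigma_1}\chi(\rho x)$. It has $\|\hat h\|_\infty\lesssim\epsilon$ and $\|h\|_{L^2}\asymp\rho^{-\sigma_1}$. The second is $(1-\Pi)PhP(1-\Pi)$, with $N$ as in (4.6), $\rho=N$ and $h=\chi/N$. It has $\|h\|_{L^2}\asymp\Lambda^{-1}$. Both are controlled by Lemma 2.3, and their discrepancies are $O(\epsilon)$ by (2.2) and (4.7). Lemma 4.4 completes the proof. ∎

Remark 4.2 applies equally to the last example. In particular, no value of $s$ raises the logarithmic exponent above one. This differs from the white noise model, where the exponent grows without bound with the smoothness [18].

## 5. Inverse problem using far-field data

The discrepancy $\mathcal E_{\rm f}$ involves only correlations in a common direction. For $d\ge3$, this lowers the optimal exponent. Throughout this section, $\nu=d-1$.

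**Theorem 5.1.** *Let $K\ge1$ and $0<\epsilon<1$. If $f_1,f_2$ satisfy (A) and $\mathcal E_{\rm f}\le\epsilon$ on $[K/2,K]$, then*
$$
\|h_1-h_2\|_{L^2}\lesssim\epsilon^{\frac{2\sigma}{2\sigma+d}}+\Lambda^{-\gamma_{d-1}}.
$$
*The reverse inequality holds for some pair satisfying (A) with $\mathcal E_{\rm f}\le\epsilon$ on $(0,K]$.*

*Proof.* By (4.1) and Lemma 4.2, $|\hat h(t\theta)|\lesssim\epsilon_*+|\hat g_\theta(t\theta)|$ for $0\le t\le\lambda$. The function $t\mapsto\hat g_\theta(t\theta)$ is the Fourier transform of the integrals of $g_\theta$ over hyperplanes normal to $\theta$. Its $L^2(\mathbb R)$ norm is therefore $O(\lambda^{-1})$. Polar coordinates give
$$
\int_{|\zeta|\le\rho}|\hat h|^2\,d\zeta\lesssim\rho^d\epsilon_*^2+\rho^{d-1}\lambda^{-2},\qquad0<\rho\le\lambda.
$$
Thus (4.2) holds with $\nu=d-1$, and the upper bound follows as in Theorem 4.1.

The example (4.13) attains the Hölder term. For the logarithmic term, use (4.6) and (4.9) with $p=\xi\wedge\eta$. The discrepancy is $O(\epsilon)$ by (4.7). By Lemma 4.4, it remains to choose $Y$ so that the hypotheses of Lemma 4.5 hold.

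Put
$$
\mu(\eta)=\min\{\langle\eta\rangle,\rho\},\qquad\Gamma(\omega,\eta)=\Big(1+\frac{|\omega\wedge\eta|}{\langle\eta/\rho\rangle}\Big)^{-d}.
$$
Then $\Gamma\le1$ and $\int_{\mathbb S^{d-1}}\Gamma\,d\omega\lesssim\mu(\eta)^{-\nu}$. For $1\le t\le2$,
$$
\rho F_\eta(t\omega)=\tau(t)\frac{\omega\wedge\eta}{\langle\eta/\rho\rangle},\qquad \tau(t)=\frac{t\langle\eta/\rho\rangle}{\langle\eta/\rho+t\omega\rangle+\langle\eta/\rho\rangle}.
$$
Here $\tau\asymp1$, and its derivatives are uniformly bounded. Hence $W(\rho F_\eta(t\omega))$ and its $t$-derivatives are $O(\Gamma(\omega,\eta))$.

We first bound $J$, for any $Y$. We claim that
$$
\int|\widehat J(\xi,\eta)|\,\mu(\xi)^{-d/2}\,d\xi\lesssim\rho^{-\sigma}(\log\rho)\,\mu(\eta)^{-d/2}. \tag{5.1}
$$
On the support of $\widehat J$ we have $\xi=\eta+\rho t\omega$ with $1\le t\le2$, and $|\widehat J|\lesssim\rho^{-\sigma-d/2}\Gamma$.

If $|\eta|\le\rho/2$, then $\mu(\xi)\asymp\rho$. The integral is $O(\rho^{-\sigma}\mu(\eta)^{-\nu})$, which suffices because $\nu\ge d/2$.

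If $|\eta|>\rho/2$, decompose $\xi$ along and across $\eta$. Then $\Gamma\lesssim\langle\xi_\perp\rangle^{-d}$, which is integrable over $\eta^\perp$. The component $\xi_\parallel$ ranges over an interval of length $4\rho$, on which $\min\{\langle\xi_\parallel\rangle,\rho\}^{-d/2}$ has integral $O(\log\rho)$. Since $\mu(\eta)\asymp\rho$, this proves (5.1).

As $|\widehat J|$ is symmetric, Schur's test gives $\|J\|\lesssim\rho^{-\sigma}\log\rho\lesssim1$.

Next, use polar coordinates in (4.10) and apply Lemma 2.1 to the radial integral. This gives
$$
b_\pm(x,\eta)=\int_{\mathbb S^{d-1}}Y(\omega)\,b_\pm^\omega(x,\eta)\,d\omega,\qquad|b^\omega_\pm(x,\eta)|\lesssim\rho^{\nu/2-\sigma}\Gamma(\omega,\eta), \tag{5.2}
$$
where $b_\pm^\omega$ does not depend on $Y$. For $|\eta|\ge\rho$, we obtain $|b_\pm|\lesssim\rho^{-\sigma-\nu/2}$. It remains to bound $\|h\|_\infty$ and, when $2\sigma+\nu>2$, to prove (4.12) for $|\eta|\le\rho$.

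*Case 1: $\sigma\ge1$ or $2\sigma+\nu\le2$.* Take $Y=1$, so that (4.5) bounds $h$. If $\sigma\ge1$, insert $W=\hat w$ in (4.10) and apply Lemma 2.1 in $\zeta$ for each $z$. The Hessian is uniformly definite by (4.8). Thus $|b_\pm|\lesssim\rho^{-\sigma}\lesssim\langle\eta\rangle^{-1}$ for $|\eta|\le\rho$.

*Case 2: $\sigma<1$ and $2\sigma+\nu>2$.* Here $m=0$. Define $\delta\in(0,1)$ by $\delta\nu=\sigma-(1-\nu/2)_+$. Pack a fixed proportion of the sphere with disjoint antipodal pairs of caps of radius comparable to $\rho^{\delta-1}$. Let $Y_j$ be an even bump of height one on the $j$th pair. For any choice of signs, $Y=\sum_j\pm Y_j$ has the properties required in Section 4.

Choose the signs independently and uniformly. By (5.2) and the Cauchy–Schwarz inequality, for $|\eta|\le\rho$,
$$
\sum_j\Big|\int Y_jb_\pm^\omega\,d\omega\Big|^2\lesssim\rho^{(\delta-1)\nu}\int|b^\omega_\pm|^2\,d\omega\lesssim\rho^{\delta\nu-2\sigma}\langle\eta\rangle^{-\nu}.
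$$
Hoeffding's inequality states that $|\sum_j\pm z_j|>t(\sum_j|z_j|^2)^{1/2}$ has probability at most $4e^{-t^2/2}$ for complex $z_j$. Take $t=\rho^{\delta\nu/2}$. At each fixed $(x,\eta)$, outside an event of probability $4\exp(-\rho^{\delta\nu}/2)$, we obtain
$$
|b_\pm(x,\eta)|\lesssim\rho^{\delta\nu-\sigma}\langle\eta\rangle^{-\nu/2}\lesssim\langle\eta\rangle^{-1}.
$$
The same argument for (4.3), with $\Gamma$ replaced by one, gives $|h_0(x)|\lesssim\rho^{\delta\nu-\sigma}\le1$.

For every choice of signs, the gradients of $b_\pm$ and $h_0$ are $O(\rho^{d/2+1})$. It therefore suffices to have these bounds on a net of mesh $\rho^{-d-2}$ in $\{|x|\le2r,\ |\eta|\le\rho\}$. This net has polynomially many points. After enlarging $\rho_0$, a union bound provides signs that work at all of them.

Lemma 4.5 applies in both cases, and the proof is complete. ∎

## 6. Conclusion

We have proved the two-sided estimate (1.3) for all $d\ge2$, $m\in\mathbb R$ and $s>0$, uniformly in the bandwidth and the noise level. In particular, the factor $\log(e+E/K)$ in the effective bandwidth cannot be removed. For $m\ne0$, Theorem 4.3 gives the optimal bound for a single source.

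The Hölder terms are shown to be optimal for the discrepancies (3.1), and may change with the data norm. The near-field logarithmic terms are optimal even for pointwise correlations of the Cauchy data. We have not determined the optimal single-source bound when $m=0$, or the corresponding moduli in an inhomogeneous medium.
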